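\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\BF}{\mathrm{BF}}
\newcommand{\Col}{\mathrm{Col}}
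\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\res}{\mathrm{res}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title[Signed Beilinson--Flach elements]{Signed Beilinson--Flach elements and Iwasawa theory at non-ordinary primes: a direct approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\"uy\"ukboduk and Lei constructed signed Beilinson--Flach Euler systems for twists of a non-ordinary newform over an imaginary quadratic field in which $p$ splits. They deduced one divisibility in the cyclotomic, anticyclotomic and two-variable main conjectures. We give a simpler proof, starting from the same unbounded classes. The factorization is Cramer's rule, applied to the values of a canonical cocycle. The signed local conditions follow from a property of the logarithm matrix alone. The Selmer groups are bounded without the Euler system machine, by means of auxiliary primes whose Euler factors are small but non-zero.
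\end{abstract}

\maketitle

\section{Introduction}

Let $p\ge5$ be a prime and $K$ an imaginary quadratic field in which $(p)=\p\p^c$ splits, with $\p$ determined by a fixed embedding $\overline\QQ\hookrightarrow\overline\QQ_p$. Let $\ff$ be a modulus of $K$ prime to $p$ whose ray class number is prime to $p$, and let $\chi$ be a ray class character modulo $\ff$ with $\chi(\p)\ne\chi(\p^c)$. Let $f$ be a non-CM newform of even weight $k<p$, level $N_f$ prime to $p$ and nebentypus $\varepsilon_f$. We suppose that $a_p(f)$ is not a $p$-adic unit and that the roots $\alpha,\beta$ of the Hecke polynomial at $p$ are distinct.

Let $L/\QQ_p$ be a finite extension containing $\alpha$, $\beta$, the coefficients of $f$ and the values of $\chi$, with ring of integers $\cO$ and uniformizer $\varpi$. Let $R_f$ be a stable lattice in Deligne's representation, and put $T=R_f^*(1-k/2)\otimes\chi^{-1}$. Write $\Gamma$, $\Gamma^\cyc$ and $\Gamma^\ac$ for the Galois groups of the $\ZZ_p^2$-extension, the cyclotomic $\ZZ_p$-extension and the anticyclotomic $\ZZ_p$-extension of $K$. For $?\in\{\emptyset,\cyc,\ac\}$, put $\Lambda^?=\cO[[\Gamma^?]]$ and $\TT^?=T\otimes\Lambda^?$. Galois groups act on all group rings through the inverse of the tautological character.

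For a prime $\fl$, let $K(\fl)$ be the maximal $p$-extension of $K$ in the ray class field modulo $\fl$. For square-free $\n$ prime to $\ff p$, let $K(\n)$ be the compositum of the $K(\fl)$ with $\fl\mid\n$. Put $\Delta_\n=\Gal(K(\n)/K)$, $\Lambda_\n=\Lambda[\Delta_\n]$ and $\TT_\n=T\otimes\Lambda_\n$, so that $H^1(K,\TT_\n)=H^1(K(\n),\TT)$.

Two kinds of unbounded objects are attached to each $\lambda\in\{\alpha,\beta\}$: the Perrin-Riou maps $\cL_{\lambda,\q}$ for $\q\mid p$, and the Beilinson--Flach elements $\BF^\lambda_\n$ that come from \cite{LLZ15,KLZ,LZ16}. A logarithm matrix $M$ expresses the former through two bounded Coleman maps $\Col_{\#,\q}$ and $\Col_{\flat,\q}$; we recall this in \S\ref{S:coleman}. B\"uy\"ukboduk and Lei \cite{BL} showed that the same matrix factors the latter, and used this to bound Selmer groups. The purpose of this article is to give a simpler proof of their results. The first of these is \cite[Theorem 1.2]{BL}, to which we add the local property proved in \cite[\S3.4]{BL}.

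\begin{theorem}\label{thm:A}
There are classes $\BF^\#_\n,\BF^\flat_\n\in H^1(K,\TT_\n)\otimes L$ such that
\[
\begin{pmatrix}\BF^\alpha_\n\\ \BF^\beta_\n\end{pmatrix}=M\begin{pmatrix}\BF^\#_\n\\ \BF^\flat_\n\end{pmatrix},
\]
with the following properties for $\bullet\in\{\#,\flat\}$.
\begin{enumerate}
\item[(i)] For some $C\in L^\times$ independent of $\n$, the class $c^\bullet_\n:=C\cdot\BF^\bullet_\n$ lies in $H^1(K,\TT_\n)$.
\item[(ii)] For $\fl\nmid\n\ff p$, the corestriction of $c^\bullet_{\n\fl}$ is $P_\fl(\mathrm{Fr}_\fl)\,c^\bullet_\n$. Here $P_\fl$ is the Euler polynomial of $R_f(k/2)\otimes\chi$ and $\mathrm{Fr}_\fl$ is the geometric Frobenius.
\item[(iii)] The $2\times2$ matrix $\big(\Col_{\star,\p^c}(c^\bullet_\n)\big)_{\star,\bullet}$ is alternating. In particular, $\Col_{\bullet,\p^c}(c^\bullet_\n)=0$.
\end{enumerate}
\end{theorem}

Fix any such $C$. Let $c^\bullet_?$ be the image of $c^\bullet_1$ in $H^1(K,\TT^?)$, and let
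\[
\fL^?_{\star,\bullet}=\Col^?_{\star,\p}(c^\bullet_?)\in\Lambda^?
\]
be the doubly-signed $p$-adic $L$-function. The dual Selmer groups $\fX^?_{\star,\bullet}$ and the large image hypothesis \textbf{(H.Im.)} are defined at the end of this introduction. The main result is the following; it is \cite[Theorems 1.3 and 1.5]{BL}.

\begin{theorem}\label{thm:B}
Assume \textup{\textbf{(H.Im.)}}. Let $?\in\{\emptyset,\cyc,\ac\}$ and $\star,\bullet\in\{\#,\flat\}$, and suppose that $\fL^?_{\star,\bullet}\ne0$. Then $\fX^?_{\star,\bullet}$ is $\Lambda^?$-torsion, and
\[
\fL^?_{\star,\bullet}\in\xi\cdot\Char(\fX^?_{\star,\bullet})
\]
for every $\xi\in\Lambda^?$ that divides all values of $\Col^?_{\star,\p}$.
\end{theorem}

The factor $\xi^?_\star$ of \cite[\S2.5]{BL} is introduced there as such a common divisor.

In the indefinite case $\fL^\ac_{\bullet,\bullet}$ may vanish, and the divisibility takes a different form. Put $c^\lambda=C\cdot\BF^\lambda_1$ and $\fL_{\lambda,\lambda}=\cL_{\lambda,\p}(c^\lambda)$. Let $A$ be the affinoid algebra of a closed disc in the character space of $\Gamma^\ac$, and let $\fX^A_{\lambda,\lambda}$ be the second cohomology of Pottharst's Selmer complex over $A$. Let $\mathscr R_p\subset A$ be the ideal generated by the values of the cyclotomic height pairing. Finally, let $\fL'_{\lambda,\lambda,\ac}$ be the cyclotomic derivative of $\fL_{\lambda,\lambda}$ along the anticyclotomic line.

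\begin{theorem}\label{thm:C}
Assume \textup{\textbf{(H.Im.)}}, that $\varepsilon_f$ is trivial and that $\chi$ is a ring class character.
\begin{enumerate}
\item[(i)] If $c^\bullet_\ac\ne0$ and $\fL^\ac_{\bullet,\bullet}=0$, then $\fX^\ac_{\bullet,\bullet}$ and $H^1_{\bullet,\bullet}(K,\TT^\ac)$ have rank one.
\item[(ii)] If $\res_{\p^c}(c^\lambda_\ac)\ne0$ and $\fL^\ac_{\lambda,\lambda}=0$, then $\fX^A_{\lambda,\lambda}$ has rank one and
\[
\fL'_{\lambda,\lambda,\ac}\in\Fitt_A\big((\fX^A_{\lambda,\lambda})_{\rm tor}\big)\cdot\mathscr R_p .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Theorems 1.8 and 1.12 of \cite{BL} follow from Theorem~\ref{thm:C} and the analytic results that are quoted there under the respective sign hypotheses. The vanishing of $\fL^\ac_{\lambda,\lambda}$ and of $\fL^\ac_{\bullet,\bullet}$ is \cite[Corollary 3.8 and Theorem 4.1]{BLfe}. For the non-vanishing, let $\psi$ be an anticyclotomic character of infinity type $(-j,j)$ with $j\ge k/2$. The explicit reciprocity law of \cite{KLZ,LZ16} computes $L(f/K,\chi\psi,k/2)$ from the specialization of $\res_{\p^c}(c^\lambda_\ac)$ at $\psi$, and \cite[Theorem C]{Hsieh} supplies a non-zero value. We have nothing to add to these analytic inputs. Theorems~\ref{thm:A} and \ref{thm:B} do not use them.
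\end{remark}

We take from the literature the Coleman maps (\S\ref{S:coleman}), the unbounded classes (\S\ref{S:BF}) and standard duality theory, as does \cite{BL}. Each of the four remaining steps is replaced by a shorter one.

\begin{enumerate}
\item In \cite{BL} the classes are factored at each finite layer, modulo certain kernels, and then patched. We represent each class by a canonical cocycle and factor its values.
\item In \cite{BL} the signed local condition rests on a second identity between the $\alpha$- and $\beta$-classes. Its proof uses the Bloch--Kato property of the classes and a formula for the derivative of the Perrin-Riou map. Proposition~\ref{prop:alt} shows that this identity is automatic.
\item In \cite{BL} the Selmer bounds come from the theory of locally restricted Euler and Kolyvagin systems. We prove them from scratch. Our auxiliary primes $\fl$ have an Euler factor that is $p$-adically small, but much larger than $\mathbf N\fl-1$. The relation between finite and singular parts then follows from the cocycle identity by cancelling this factor. No Euler system congruence, transverse condition or core rank is needed.
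\item The indefinite case in \cite{BL} uses Lubin--Tate $(\varphi,\Gamma)$-modules, a comparison of local error terms and a Rubin-style formula. We deduce it from the two-variable bound by differentiating one determinant.
\end{enumerate}

\begin{remark}
Several of the ideas below are due to others. Dividing by a product of logarithms and comparing growth goes back to Pollack \cite{Pollack}; see \cite{Sprung,BLLV} for matrices. The remark closing \cite[\S3.1]{BL} notes that one could factor coordinate by coordinate if a certain base change theorem were available. We avoid that theorem by the old device of making cocycles vanish at a fixed element.

The classes $\kappa_I$ of \S\ref{S:leading} are Kolyvagin's derivative classes, viewed as Taylor coefficients as in Darmon \cite{Darmon}. The induction in \S\ref{S:point} is Kolyvagin's (see \cite[Chapter V]{Rubin}), with primes chosen as in \cite[Proposition 3.6.1]{MR}. Bounding characteristic ideals by specialization follows Mazur--Rubin \cite{MR} and Ochiai \cite{Ochiai}. The determinant computation that ends \S\ref{S:indef} belongs to Nekov\'a\v r's formalism \cite[Chapter 11]{Nekovar}. We do not know an earlier source for Proposition~\ref{prop:alt} or for the proof of Lemma~\ref{lem:kappa}.
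\end{remark}

\begin{remark}
Signed classes for trivial $\chi$, a case excluded here, are studied in \cite{BSTW,CLW}; both works build on the construction of \cite{BL}. General machinery for bounding Selmer groups with local conditions has been developed in \cite{BB} by means of Selmer complexes, and in \cite{LZ25} by means of ultrafilters. Our argument is less general: it uses that $T$ has rank two and large image.
\end{remark}

\subsection*{Notation and hypotheses}
Let $\Sigma$ be the set of places of $K$ dividing $pN_f\ff\infty$. The infinite place is complex and will be ignored. We omit localization maps when no confusion can arise.

Let $H^1_\bullet(K,\TT^?)\subset H^1(K_\Sigma/K,\TT^?)$ be the Selmer group with local condition $\ker\Col^?_{\bullet,\p^c}$ at $\p^c$ and the full group $H^1(K_v,\TT^?)$ at every other $v\in\Sigma$. Imposing in addition the condition $\ker\Col^?_{\star,\p}$ at $\p$ gives $H^1_{\star,\bullet}(K,\TT^?)$. The orthogonal complements of these conditions define two Selmer groups for $\Hom(\TT^?,\mu_{p^\infty})$. Their Pontryagin duals are $\fX^?_\bullet$ and $\fX^?_{\star,\bullet}$, on which $\Lambda^?$ acts through its action on $\TT^?$.

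Since $k<p$, the representation $T/\varpi$ is absolutely irreducible on $G_{K_\q}$ for $\q\mid p$ \cite{Edixhoven}. So $H^1(K_\q,\TT_\n)$ is free of rank two, and its formation commutes with base change. From \S\ref{S:bounds} on, we assume:

\smallskip\noindent
\textbf{(H.Im.)} The image of $G_K$ acting on $R_f^*$ contains a conjugate of $\mathrm{SL}_2(\ZZ_p)$.

\section{Coleman maps and the logarithm matrix}

\subsection{Review of Coleman maps}\label{S:coleman}
Let $\cH\subset L[[X]]$ be the ring of power series that converge on the open unit disc. For $1/2\le\rho<1$, the Gauss norm $|\sum a_iX^i|_\rho=\sup|a_i|\rho^i$ is multiplicative and non-decreasing in $\rho$. Put $\ell(\rho)=|\log(1+X)|_\rho$, which tends to infinity as $\rho\to1$. Let $\cH_r$ be the space of $F\in\cH$ for which
\[
\|F\|_r:=\sup_\rho|F|_\rho\,\ell(\rho)^{-r}
\]
is finite. These are the distributions of order $r$, and $\cH_0=\cO[[X]][1/p]$. The slopes $r_\lambda=\ord_p\lambda$ are positive and satisfy $r_\alpha+r_\beta=k-1$.

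Let $\mathbb N$ be the Wach module of $R_f^*$. Perrin-Riou's map is the composite of
\[
1-\varphi:\ H^1_{\rm Iw}(\QQ_p(\mu_{p^\infty}),R_f^*)=\mathbb N^{\psi=1}\longrightarrow(\varphi^*\mathbb N)^{\psi=0}
\]
with the inclusion of the target into the $\mathbb D_{\rm cris}$-valued distributions. The target is free of rank two over the Iwasawa algebra \cite{LLZ10,LLZ17}, and we take the same basis as \cite{BL}. The Coleman maps $\Col_\#,\Col_\flat$ are the coordinates of $1-\varphi$ in this basis. The maps $\cL_\alpha,\cL_\beta$ are its coordinates in a basis $v_\alpha,v_\beta$ of $\mathbb D_{\rm cris}$ with $\varphi v_\lambda=\lambda^{-1}v_\lambda$ and $v_\alpha+v_\beta\in\mathrm{Fil}^0$.

We twist from $R_f^*$ to $R_f^*(1-k/2)$ and project to the cyclotomic $\ZZ_p$-extension. Fix a generator $u$ of $1+p\ZZ_p$, and identify the element with cyclotomic character $u$ with $1+X$. The change of basis is then a matrix $M\in\mathrm{Mat}_2(\cH)$. This is the logarithm matrix, written $Q^{-1}\mathrm{Tw}_{k/2-1}M_{\log}$ in \cite{BL}. We denote its rows by $M_\alpha$ and $M_\beta$.

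The two-variable map of \cite[\S4]{LZ14} is defined in the same way after tensoring $\mathbb N$ with the Yager module, which is free of rank one. So the same bases give two-variable Coleman maps, and the change of basis is still $M$. The unramified twist by $\chi^{-1}$ contributes a constant unit, which we absorb into the Coleman maps. For $\q\mid p$, the map $G_{K_\q}\to\Gamma\times\Delta_\n$ factors through the $\ZZ_p^2$-extension of $\QQ_p$. Base change therefore gives maps $\Col_{\bullet,\q}:H^1(K_\q,\TT_\n)\to\Lambda_\n$ and $\Col^?_{\bullet,\q}:H^1(K_\q,\TT^?)\to\Lambda^?$, with
\begin{equation}\label{eq:col}
\begin{pmatrix}\cL_{\alpha,\q}\\ \cL_{\beta,\q}\end{pmatrix}=M(\gamma_\q-1)\begin{pmatrix}\Col_{\#,\q}\\ \Col_{\flat,\q}\end{pmatrix}.
\end{equation}
Here $\gamma_\q$ is the element of the inertia subgroup of $\Gamma$ at $\q$ whose cyclotomic character is $u$. This construction is the content of \cite[Theorem 1.1]{BL}.

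For $n\ge2$, let $\cZ_n$ be the set of points $u^j\zeta-1$ with $|j|<k/2$ and $\zeta$ a root of unity of order $p^{n-1}$. Put $\cZ=\bigcup_{n\ge2}\cZ_n$. Call a pair $(F_\alpha,F_\beta)\in\cH_{r_\alpha}\oplus\cH_{r_\beta}$ \emph{matched} if
\[
\alpha^nF_\alpha(x)=\beta^nF_\beta(x)\qquad\text{for all }n\ge2\text{ and }x\in\cZ_n .
\]
We use three known facts about the one-variable maps.
\begin{itemize}
\item[(P1)] Up to a unit of $\cH$, we have $\det M=\prod_{|j|<k/2}\dfrac{\log(u^{-j}(1+X))}{u^{-j}(1+X)-1}$ \cite[Corollary 3.2]{LLZ11}.
\item[(P2)] After inverting $p$, the cokernel of $(\Col_\#,\Col_\flat)$ is killed by $\delta=\prod_{|j|<k/2}(1+X-u^j)$. The same holds for every unramified twist of finite order. This is \cite[Theorem B]{LLZ11}, which requires that no Frobenius eigenvalue lie in $p^\ZZ$; that holds because $k$ is even.
\item[(P3)] Every pair $(\cL_\alpha(z),\cL_\beta(z))$ is matched. This is Perrin-Riou's growth estimate together with her interpolation formula, by which the value of her map at a point of $\cZ_n$ lies on the line $\varphi^n\mathrm{Fil}^0$; see \cite{PR} and \cite[\S4 and Appendix B]{LZ14}.
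\end{itemize}
By (P1), the zeros of $\det M$ are simple and are exactly the points of $\cZ$, and
\begin{equation}\label{eq:det}
|\det M|_\rho\gg\ell(\rho)^{k-1}.
\end{equation}

\subsection{Two properties of the logarithm matrix}

\begin{proposition}\label{prop:cramer}
Multiplication by $M$ is a bijection from $\cH_0^{\oplus2}$ onto the space of matched pairs, and its inverse is bounded.
\end{proposition}

\begin{proof}
By (P2) and (P3), the columns of $\delta M$ are matched. So are the columns of $M$, because $\delta$ has no zero in $\cZ$ and $|\delta|_\rho=\rho^{k-1}$. Hence $M$ maps $\cH_0^{\oplus2}$ injectively to matched pairs.

Conversely, let $F$ be matched, of norm at most $1$. Up to sign, each entry of $\adj(M)F$ is the determinant of $F$ and a column of $M$. The determinant of two matched pairs vanishes on $\cZ$, so $M^{-1}F$ has entries in $\cH$. The Gauss norms of these determinants are $O(\ell(\rho)^{r_\alpha+r_\beta})$, with a constant that depends only on $M$. By \eqref{eq:det}, the Gauss norms of $M^{-1}F$ are bounded independently of $\rho$ and $F$.
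\end{proof}

\begin{proposition}\label{prop:alt}
If $Z\in\mathrm{Mat}_2(\cH_0)$ satisfies $M_\alpha ZM_\alpha^{\mathsf T}=0$, then $Z$ is alternating.
\end{proposition}

\begin{proof}
Write $M_\alpha=(a,b)$. A common zero of $a$ and $b$ would lie in $\cZ$. Since the columns of $M$ are matched, $M_\beta$ would vanish there too, and $\det M$ would have a multiple zero. So $a$ and $b$ have no common zero, and the hypothesis gives
\[
M_\alpha Z=g\cdot(-b,a)=gM_\alpha J,\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},
\]
for some $g\in\cH$. Taking Gauss norms and cancelling $\max(|a|_\rho,|b|_\rho)$ gives $|g|_\rho\le\|Z\|_0$. Thus $g\in\cH_0$.

Let $w$ be a column of $Z-gJ$. Then $Mw$ is a matched pair of the form $(0,F)$, so $F$ vanishes on $\cZ$ and $F/\det M\in\cH$. By \eqref{eq:det}, $|F/\det M|_\rho=O(\ell(\rho)^{-r_\alpha})$, which tends to $0$ as $\rho\to1$. Gauss norms are non-decreasing, so $F=0$. Hence $w=0$ and $Z=gJ$.
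\end{proof}

\section{Factorization of Beilinson--Flach elements}

\subsection{Normalized cocycles}\label{S:cocycles}
There is an element $g_0\in G_{K^{\rm ab}}$ such that $g_0-1$ is invertible on $T$. Indeed, $G_{K^{\rm ab}}$ acts on $T/\varpi$ with determinant $1$. If each of its elements had the eigenvalue $1$, its image would be a normal $p$-subgroup of the image of $G_K$. By irreducibility this subgroup would be trivial, so $G_K$ would act through an abelian group. This contradicts absolute irreducibility.

Let $N$ be a module of the form $T\otimes B$, where $G_K$ acts on $B$ through an abelian quotient, or the Cartier dual of such a module. Then $g_0-1$ is invertible on $N$. So each class in $H^1(K,N)$ contains exactly one cocycle $z$ with $z(g_0)=0$. It is obtained from any representative $z'$ by subtracting the coboundary of $(g_0-1)^{-1}z'(g_0)$. We call $z$ \emph{normalized}, and from now on we identify a class with its normalized cocycle. Thus classes are functions on $G_K$, compatibly with all maps of coefficients.

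The cocycle identity gives
\begin{equation}\label{eq:conj}
z(g)=(1-gg_0g^{-1})^{-1}z(gg_0g^{-1})\qquad(g\in G_K).
\end{equation}
Suppose that $B$ has an invariant norm, and that the restriction of a class to $G_{K^{\rm ab}}$ has a representative bounded by some constant. Normalizing this representative does not increase the bound. By \eqref{eq:conj}, the normalized cocycle satisfies the same bound on all of $G_K$.

\subsection{Review of the unbounded classes}\label{S:BF}
Write $\Lambda=\cO[[X,X']]$, where $1+X=\gamma_{\p^c}$ and $1+X'$ generates the kernel of $\Gamma\to\Gamma^\cyc$. In Theorem~\ref{thm:A}, the matrix $M$ is taken in this variable $X$. Let $\cH_{r,\n}$ be the space of series
\[
\sum_{i\ge0,\ \sigma\in\Delta_\n}F_{i,\sigma}(X)\,X'^i\sigma\qquad\text{with}\qquad\sup_{i,\sigma}\|F_{i,\sigma}\|_r<\infty .
\]
Its bounded subsets carry the topology of coefficientwise convergence. Note that $\cH_{0,\n}=\Lambda_\n[1/p]$.

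We recall how the classes $\BF^\lambda_\n\in H^1(K,T\otimes\cH_{r_\lambda,\n})$ arise. By \cite[\S5.2]{LLZ15}, the representations induced from $\chi^{-1}$ along the tower $K(\n\ff\p^\infty)$ are quotients of the cohomology of modular curves, cut out by a CM Hida family, compatibly in $\n$. One projects the Rankin--Iwasawa classes of \cite[\S5]{KLZ} to the $\lambda$-stabilization of $f$ in the first factor and to this quotient in the second. Their auxiliary integer is removed as in \cite[\S5.3]{LLZ15}. With the normalization of \cite[\S3.5]{LZ16}, this gives classes $\lambda^{-n}y^\lambda_{n,j}$ over $\QQ(\mu_{p^n})$ for $0\le j\le k-2$, where the denominators of the $y^\lambda_{n,j}$ are bounded independently of $n$ and $\n$. They are the moments of a unique distribution of order $r_\lambda$. Shapiro's lemma and the central twist turn this distribution into $\BF^\lambda_\n$. The cyclotomic variable becomes $X$, because the tower is unramified at $\p^c$.

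\begin{proposition}\label{prop:BF}
The classes $\BF^\lambda_\n$ have the following properties.
\begin{enumerate}
\item[(a)] They satisfy the relation in Theorem~\ref{thm:A}(ii).
\item[(b)] $\cL_{\alpha,\p^c}(\BF^\alpha_\n)=0$.
\item[(c)] Their values are bounded independently of $\n$.
\item[(d)] $\alpha^n\BF^\alpha_\n|_{X=x}=\beta^n\BF^\beta_\n|_{X=x}$ for all $n\ge2$ and $x\in\cZ_n$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) For the moments, this is \cite[Theorem 3.5.1]{LLZ15}, extended to higher weight in \cite[\S3]{BLord}. It is a computation with Hecke operators away from $p$, in which the slope plays no role. It passes to the distributions by uniqueness.

(b) By \cite[Theorem 7.1.2]{LZ16}, the localization at $p$ of a Beilinson--Flach class vanishes in the tensor product of the rank-one quotients of the two triangulations. For the $\alpha$-stabilization of $f$, this is the quotient through which $\cL_\alpha$ factors. On each branch of the CM family, it is the summand of the induced representation that belongs to $\p^c$.

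(c) The congruences of \cite[Theorem 3.3.5]{LZ16} say that, over $\QQ(\mu_{p^\infty})$, the sum $\sum_j(-1)^j\binom{k-2}{j}y^\lambda_{n,j}$ is divisible by $p^{(k-2)n}$, up to the fixed denominator. Given these congruences, \cite[Proposition 2.3.3]{LZ16} bounds a cocycle representing the distribution over $\QQ(\mu_{p^\infty})$, with a constant independent of the coefficient module. Apply this to each finite layer of each tower. By \S\ref{S:cocycles}, the normalized cocycles obey one common bound and are compatible along each tower. So their limits obey the same bound.

(d) We follow the short argument of \cite[\S3.1]{BL}. Let $\theta$ be the Dirichlet character of conductor $p^n$ that belongs to $x$, and let $\lambda'$ be the other root. Up to a factor independent of $\lambda$, the class $\lambda^n\BF^\lambda_\n|_{X=x}$ is the $\theta$-component of a Rankin--Iwasawa class, pushed forward in the first factor along $\mathrm{pr}_1-\lambda'p^{1-k}\mathrm{pr}_2$. The term from $\mathrm{pr}_1$ does not involve $\lambda$. The term from $\mathrm{pr}_2$ is a combination of Rankin--Iwasawa classes whose parameter in $\ZZ/p^n$ is divisible by $p$ \cite[Corollary 5.5.2]{KLZ}. The Galois group acts by multiplication on this parameter \cite[Proposition 5.2.3]{KLZ}. So these classes are fixed by $\Gal(\QQ(\mu_{p^n})/\QQ(\mu_{p^{n-1}}))$, and their $\theta$-components vanish.
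\end{proof}

\subsection{The signed classes}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Fix $g\in G_K$. Expand $\BF^\alpha_\n(g)$ and $\BF^\beta_\n(g)$ in a basis of $T$ and in the monomials $X'^i\sigma$. By (c) and (d), the coefficients form matched pairs, bounded independently of $g$, $i$, $\sigma$ and $\n$. Proposition~\ref{prop:cramer} gives a constant $C$ and unique elements $\BF^\#_\n(g),\BF^\flat_\n(g)\in C^{-1}\TT_\n$ which $M$ sends to $\BF^\alpha_\n(g),\BF^\beta_\n(g)$.

Multiplication by $M$ is injective, $\Lambda_\n$-linear and Galois equivariant. So the new functions of $g$ inherit the cocycle identity, the normalization and the relation (a). They are continuous, because multiplication by $M$ is a continuous injection of the compact space $(C^{-1}\TT_\n)^{\oplus2}$ into a Hausdorff space. This proves (i) and (ii).

Let $Z$ be the matrix in (iii). By \eqref{eq:col} and (b),
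\[
M_\alpha ZM_\alpha^{\mathsf T}=C\cdot\cL_{\alpha,\p^c}(\BF^\alpha_\n)=0 .
\]
Now apply Proposition~\ref{prop:alt} to the coefficient of each $X'^i\sigma$ in $Z$.
\end{proof}

\section{Auxiliary primes and bounds on Selmer groups}\label{S:bounds}

Fix $?$ and $\bullet$, and write $R=\Lambda^?$. A \emph{point} is a continuous $\cO$-algebra map $x:R\to\cO_x$, where $\cO_x$ is the ring of integers of a finite extension $L_x/L$, with uniformizer $\pi$. Put
\[
T_x=\TT^?\otimes_R\cO_x,\qquad W=\Hom_{\cO_x}(T_x,L_x/\cO_x)(1),
\]
and let $c_x\in H^1(K,T_x)$ be the image of $c^\bullet_?$.

For $v\in\Sigma$, let $\cG_v\subset H^1(K_v,T_x)$ be the $\cO_x$-span of the image of the local condition that defines $H^1_\bullet(K,\TT^?)$. Let $\cF_v$ be its saturation, so that $\cF_v/\cG_v$ is the torsion submodule of $H^1(K_v,T_x)/\cG_v$. The orthogonal complements of these conditions define Selmer groups
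\[
\Sel_\cF\subset\Sel_\cG\subset H^1(K_\Sigma/K,W).
\]
We bound $\Sel_\cF$ for a fixed point $x$ in \S\S\ref{S:leading}--\ref{S:point}, and let $x$ vary in \S\ref{S:main}.

\subsection{Leading terms of the Euler system}\label{S:leading}
Let $\Omega$ be the maximal abelian extension of $K^{\rm ab}$. Since $p\ge5$, the group $\mathrm{SL}_2(\ZZ_p)$ is perfect. So by \textbf{(H.Im.)} there is a basis $e_1,e_2$ of $T_x$ in which the image of $G_\Omega$ contains $\mathrm{SL}_2(\ZZ_p)$.

Fix an integer $r\ge0$ and a power $t>1$ of $p$. Put
\[
U=\begin{pmatrix}1-t&1\\-t&1\end{pmatrix}\in\mathrm{SL}_2(\ZZ_p),\qquad
\nu=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
S=\cO_x[Y_1,\dots,Y_r]/\fa^{r+2},
\]
where $\fa=(t,Y_1,\dots,Y_r)$. For every $\psi\in1+\fa$ we have
\begin{equation}\label{eq:U}
\det(\psi U-1)=(1-\psi)^2+t\psi\equiv t\pmod{\fa^2},\qquad \adj(\psi U-1)\equiv-\nu\pmod\fa .
\end{equation}
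Choose a power $m$ of $p$, divisible by $t^{r+2}$, so large that $\sum_{j=0}^{m-1}(1+Y_i)^j=0$ in $S$ for all $i$. Then also $(1+Y_i)^m=1$.

Call a prime $\fl\notin\Sigma$ \emph{admissible} if
\begin{itemize}
\item it splits completely in $K\big(\mu_m,(\cO_{K,\Sigma}^\times)^{1/m}\big)$, and
\item some arithmetic Frobenius element $\phi\in G_K$ at $\fl$ acts on $T_x/t^{r+2}$ by $U$.
\end{itemize}
The class number $h_K$ and the order of $\cO_K^\times$ are prime to $p$. So for admissible $\fl$, the field $K(\fl)$ has a cyclic subextension $F_\fl/K$ of degree $m$, totally ramified at $\fl$. Every finite $v\in\Sigma$ splits completely in $F_\fl$, because $v^{h_K}$ is generated by a $\Sigma$-unit, and this unit is an $m$-th power modulo $\fl$.

Let $\fl_1,\fl_2,\dots$ be at most $r$ distinct admissible primes, with Frobenius elements $\phi_i$ as above. Let $\sigma_i$ lift a generator of tame inertia in the same decomposition group as $\phi_i$. For a set $I$ of indices, put $F_I=\prod_{i\in I}F_{\fl_i}$, $\n_I=\prod_{i\in I}\fl_i$ and $Y^I=\prod_{i\in I}Y_i$. We map
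\[
\Lambda_{\n_I}\longrightarrow R[\Gal(F_I/K)]\longrightarrow S
\]
by $x$ and by $\sigma_i^{-1}\mapsto1+Y_i$ for $i\in I$. The image of $c^\bullet_{\n_I}$ is a normalized cocycle $c_I:G_K\to T_x\otimes S$. Here $G_K$ acts on $S$ by a character with values in $1+\fa$, which sends $\sigma_i$ to $1+Y_i$ for $i\in I$. The cocycle $c_I$ is unramified outside $\Sigma$ and $\n_I$, because it comes from Iwasawa cohomology \cite[Appendix B.3]{Rubin}. Define
\[
\kappa_I:G_K\longrightarrow T_x/t
\]
to be the coefficient of $Y^I$ in $c_I$, reduced modulo $t$. Thus $\kappa_\emptyset$ is the reduction of $c_x$.

\begin{lemma}\label{lem:kappa}
The function $\kappa_I$ is a normalized cocycle, unramified outside $\Sigma$ and $\n_I$. Moreover:
\begin{enumerate}
\item[(a)] $\kappa_I(\sigma_i)=-\nu\,\kappa_{I\smallsetminus i}(\phi_i)$ for $i\in I$.
\item[(b)] For $v\in\Sigma$, the restriction of $\kappa_I$ to $G_{K_v}$ is the reduction of a $T_x$-valued cocycle whose class lies in $\cG_v$.
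\end{enumerate}
\end{lemma}

\begin{proof}
We first show, by induction on $s=|I|$, that
\begin{equation}\label{eq:leading}
c_I\equiv\sum_{I'\subset I}t^{s-|I'|}\,Y^{I'}\kappa_{I'}\pmod{\fa^{s+1}} .
\end{equation}
This can be tested on each monomial in the $Y_i$. For multiples of $Y^I$, it is the definition of $\kappa_I$. Any other monomial omits some $Y_i$ with $i\in I$, so its coefficient can be read from $c_I|_{Y_i=0}$. We have $P_{\fl_i}(\mathrm{Fr}_{\fl_i})=\det(1-\mathbf N\fl_i^{-1}\phi_i\mid\TT_{\n_{I\smallsetminus i}})$, and $\mathbf N\fl_i=1$ in $S$. So the norm relation and \eqref{eq:U} give
\[
c_I|_{Y_i=0}=P\,c_{I\smallsetminus i}\qquad\text{with}\quad P\equiv t\pmod{\fa^2}.
\]
The induction hypothesis now gives \eqref{eq:leading}. In particular $c_I$ takes values in $T_x\otimes\fa^s$. Since $G_K$ acts trivially on $\fa^s/\fa^{s+1}$, the coefficient $\kappa_I$ is a cocycle. It vanishes wherever $c_I$ does, so it is normalized and has the stated ramification.

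(a) Let $G_K$ act on $T_x\otimes S$ by the affine maps $w\mapsto gw+c_I(g)$. Inertia at $\fl_i$ acts through a $p$-group, hence tamely, and $\sigma_i^m$ acts trivially by the choice of $m$. Since $\mathbf N\fl_i\equiv1\pmod m$, the actions of $\phi_i$ and $\sigma_i$ commute. This means that
\[
(\phi_i-1)\,c_I(\sigma_i)=(\sigma_i-1)\,c_I(\phi_i)=Y_i\,c_I(\phi_i).
\]
Here $\phi_i$ acts by $\psi U$ for some $\psi\in1+\fa$. Multiplying by $\adj(\psi U-1)$ and using \eqref{eq:U}, we obtain
\[
t\,c_I(\sigma_i)\equiv-Y_i\,\nu\,c_I(\phi_i)\pmod{\fa^{s+2}} .
\]
By \eqref{eq:leading}, the coefficient of $Y^I$ in this congruence reads $t\kappa_I(\sigma_i)\equiv-t\nu\kappa_{I\smallsetminus i}(\phi_i)\pmod{t^2}$. Cancelling $t$ proves (a).

(b) The place $v$ splits completely in $F_I$. So on $G_{K_v}$, the image of $c^\bullet_{\n_I}$ in $\TT^?\otimes\cO[\Gal(F_I/K)]$ is a tuple of $\TT^?$-valued cocycles. Each satisfies the local condition at $v$: at $\p^c$ this is Theorem~\ref{thm:A}(iii), and elsewhere there is nothing to check. The coefficient of $Y^I$ in $c_I$ is a $\ZZ$-linear combination of the specializations of these cocycles at $x$.
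\end{proof}

\subsection{The bound at a point}\label{S:point}
At an admissible prime, $\phi$ acts on $T_x/\pi$ and on $W[\pi]$ by a non-trivial unipotent matrix. So the kernel of $\phi-1$ equals its image. Consequently, an unramified cocycle $z$ with values in either module is locally non-trivial if and only if $(\phi-1)z(\phi)\ne0$.

\begin{lemma}\label{lem:cheb}
Let $z\in H^1(K,T_x/\pi)$ and $y\in H^1(K,W[\pi])$ be non-zero. There are infinitely many admissible primes at which both are unramified and locally non-trivial.
\end{lemma}

\begin{proof}
Let $H$ be the kernel of the action of $G_\Omega$ on $T_x$. An element of $G_\Omega$ that acts by $-1$ on $T_x$ is central in $G_K/H$ and acts by $-1$ on both modules. So $H^1(G_K/H,-)$ vanishes for both, and $z|_H$, $y|_H$ are non-zero $G_K$-equivariant homomorphisms. By irreducibility their images span the two modules.

Choose $\tau\in G_\Omega$ acting by $U$. The function
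\[
h\longmapsto(\tau-1)z(h\tau)=(\tau-1)z(h)+(\tau-1)z(\tau)
\]
on $H$ vanishes on at most one coset of a subgroup of index at least $p$. The same holds for $y$. Since $p>2$, both functions are non-zero at some $h\in H$. The element $h\tau$ fixes the field in the definition of admissibility, because that field lies in $\Omega$. Chebotarev's theorem gives infinitely many primes with a Frobenius element as close to $h\tau$ as we need.
\end{proof}

\begin{proposition}\label{prop:point}
Suppose that $c_x\ne0$, and let $\pi^d$ be the largest power of $\pi$ that divides all its values. Then $\len_{\cO_x}\Sel_\cF\le d$.
\end{proposition}

\begin{proof}
It suffices to bound $\Sel_\cF[\pi^n]\subset H^1(K,W[\pi^n])$ for each $n\ge1$. Take $r=\dim H^1(K_\Sigma/K,W[\pi])$, and take $t$ divisible by $\pi^{n+d}$.

We choose admissible primes one at a time. Once $\fl_1,\dots,\fl_i$ are chosen, put $\kappa_i=\kappa_{\{1,\dots,i\}}$, and let $\pi^{d_i}$ be the largest power of $\pi$ dividing its values. We shall have $d_i\le\dots\le d_0=d$. Then $z_i=\pi^{-d_i}\kappa_i$ is a well-defined normalized cocycle with values in $T_x/\pi^n$, and its class modulo $\pi$ is non-zero.

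Suppose that $\fl_1,\dots,\fl_{i-1}$ are chosen, and that some non-zero $y\in H^1(K_\Sigma/K,W[\pi])$ is locally trivial at all of them. Choose $\fl_i$ by applying Lemma~\ref{lem:cheb} to $z_{i-1}\bmod\pi$ and $y$. Then $\nu z_{i-1}(\phi_i)$ is a unit multiple of $e_1$. By Lemma~\ref{lem:kappa}(a), we get $d_i\le d_{i-1}$ and
\begin{equation}\label{eq:sing}
z_i(\sigma_i)\in\pi^{d_{i-1}-d_i}\,\cO_x^\times\,e_1 .
\end{equation}
The process stops after $s\le r$ steps, when no such $y$ is left.

At $v\in\Sigma$, the class $z_i$ lifts to $\cF_v$. Indeed, the cocycle given by Lemma~\ref{lem:kappa}(b) is divisible by $\pi^{d_i}$, and the quotient lies in $\cF_v$ because $\cF_v$ is saturated.

At $\fl_i$, evaluation at $\sigma_i$ identifies $H^1(K_{\fl_i},T_x/\pi^n)/H^1_{\rm ur}$ with $(T_x/\pi^n)^{\phi_i=1}=(\cO_x/\pi^n)e_1$. This quotient is dual to $H^1_{\rm ur}(K_{\fl_i},W[\pi^n])=W[\pi^n]/(\phi_i-1)$. The latter is free of rank one over $\cO_x/\pi^n$, and $H^1_{\rm ur}(K_{\fl_i},W[\pi])$ injects into it.

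Let $\Sel^i$ be the group of classes in $\Sel_\cF[\pi^n]$ that are locally trivial at $\fl_1,\dots,\fl_i$. By construction $\Sel^s$ has no $\pi$-torsion, so $\Sel^s=0$. Let $y\in\Sel^{i-1}$. The local pairings of $z_i$ with $y$ add up to zero, and all of them vanish except possibly the one at $\fl_i$. So that one vanishes too. By \eqref{eq:sing}, $\pi^{d_{i-1}-d_i}$ kills the localization of $y$ at $\fl_i$. Hence
\[
\len(\Sel^{i-1}/\Sel^i)\le d_{i-1}-d_i .
\]
Summing over $i$ gives $\len\Sel_\cF[\pi^n]\le d_0-d_s\le d$.
\end{proof}

\subsection{Divisibilities in the signed main conjectures}\label{S:main}

\begin{lemma}\label{lem:error}
For each $v\in\Sigma$ there are $E_v,E_v'\in R$ without a common prime factor such that, at every point $x$,
\[
\len(\cF_v/\cG_v)\le\min\big(\ord_\pi x(E_v),\,\ord_\pi x(E_v')\big).
\]
\end{lemma}

\begin{proof}
Let $v\mid p$. Then $H^1(K_v,\TT^?)\cong R^2$, compatibly with specialization. If the local condition is all of $R^2$, take $E_v=E_v'=1$. Otherwise it is the kernel of a non-zero linear form. It is then generated by a vector $(E_v,E_v')$ with coprime entries, and these entries have the required property.

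Let $v\nmid p$, and let $\gamma_v\in\Gamma^?$ be its Frobenius. If $\gamma_v=1$, then $\cG_v=H^1(K_v,T_x)$, and we take $E_v=E_v'=1$. Otherwise every class in $H^1(K_v,\TT^?)$ is unramified \cite[Appendix B.3]{Rubin}. Since $\Gamma^?$ is unramified at $v$, it follows that $\cG_v=H^1_{\rm ur}(K_v,T_x)$. Let $Q$ be the torsion submodule of $H^1(I_v,T)$, where $I_v$ is the inertia group. Then $\cF_v/\cG_v$ is the module of Frobenius invariants of $Q\otimes\cO_x$, with the action twisted by $x$. Let $s$ be the length of the finite $\cO$-module $Q$, and let $e$ be the order of Frobenius on $Q$. The invariants have length at most $s\ord_\pi\varpi$. They are also generated by $s$ elements and killed by $x(\gamma_v^e-1)$. So we may take $E_v=\varpi^s$ and $E_v'=(\gamma_v^e-1)^s$.
\end{proof}

\begin{lemma}\label{lem:divide}
Let $F,G\in R$ be non-zero. If $|x(F)|\le|x(G)|$ at every point $x$, then $G$ divides $F$.
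\end{lemma}

\begin{proof}
The points at which a given non-zero power series does not vanish are dense. So the inequality survives the cancellation of common factors, and we may assume that $F$ and $G$ are coprime. Suppose that $G$ has a prime factor $P$. If $P$ is not associated with $\varpi$, there is a point with $x(P)=0\ne x(F)$, because $R[1/p]$ is a Jacobson ring whose maximal ideals come from points. This contradicts the inequality. If $P=\varpi$, then $|x(F)|\le|\varpi|$ for all $x$. The supremum of $|x(F)|$ is the largest absolute value of a coefficient of $F$, so $\varpi\mid F$, again a contradiction. Hence $G$ is a unit.
\end{proof}

\begin{theorem}\label{thm:partial}
If $c^\bullet_?\ne0$, then $\fX^?_\bullet$ is torsion and $c^\bullet_?\in\Char(\fX^?_\bullet)\cdot H^1_\bullet(K,\TT^?)$.
\end{theorem}

\begin{proof}
We have $W\cong\Hom_R(\cO_x,\Hom(\TT^?,\mu_{p^\infty}))$, and forming normalized cocycles commutes with $\Hom_R(\cO_x,-)$. Therefore $\fX^?_\bullet\otimes_R\cO_x$ is dual to $\Sel_\cG$.

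Let $w\in R$ be a non-zero coordinate of a value of $c^\bullet_?$. Let $E$ be a product over $v\in\Sigma$ of non-zero factors chosen from $\{E_v,E_v'\}$. Proposition~\ref{prop:point} and Lemma~\ref{lem:error} give, at every point,
\[
\len(\fX^?_\bullet\otimes_R\cO_x)\le\len\Sel_\cF+\sum_{v\in\Sigma}\len(\cF_v/\cG_v)\le\ord_\pi x(Ew).
\]
The right side is finite for some $x$, so $\fX^?_\bullet$ is torsion. Let $D$ generate its characteristic ideal. The Fitting ideal of $\fX^?_\bullet$ is contained in $(D)$ and commutes with base change. So the left side is at least $\ord_\pi x(D)$, and $D\mid Ew$ by Lemma~\ref{lem:divide}. We can choose $E$ prime to any given prime factor of $D$. Hence $D\mid w$.

Thus $D$ divides every value of $c^\bullet_?$. The quotient is a cocycle which is unramified outside $\Sigma$ and is killed by $\Col^?_{\bullet,\p^c}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
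The hypothesis implies that $c^\bullet_?\ne0$. By Theorem~\ref{thm:partial}, we have $c^\bullet_?=Dc'$, where $D$ generates $\Char(\fX^?_\bullet)$ and $c'\in H^1_\bullet(K,\TT^?)$. Local duality at $\p$ gives an exact sequence
\[
H^1(K_\p,\TT^?)/\ker\Col^?_{\star,\p}\longrightarrow\fX^?_{\star,\bullet}\longrightarrow\fX^?_\bullet\longrightarrow0 ,
\]
and global reciprocity shows that the first map kills $c'$. So the kernel of the second map is a subquotient of $\xi R/\Col^?_{\star,\p}(c')R$. Since $\Col^?_{\star,\p}(c')\ne0$, the module $\fX^?_{\star,\bullet}$ is torsion. Its characteristic ideal contains $D\cdot\Col^?_{\star,\p}(c')/\xi=\fL^?_{\star,\bullet}/\xi$.
\end{proof}

\section{The indefinite anticyclotomic case}\label{S:indef}

A non-trivial character of $\Gamma^\ac$ of finite order is ramified at each $\q\mid p$. Locally it is the product of an unramified character of finite order and a cyclotomic character at which $\delta\ne0$. By (P2), the determinant of $(\Col_{\#,\q},\Col_{\flat,\q})$ does not vanish at such a character. So this pair of maps is injective, both over $\Lambda$ and over $\Lambda^\ac$. In particular $\Col^\ac_{\bullet,\q}\ne0$, and $\cL^\ac_{\lambda,\q}\ne0$ by \eqref{eq:col}.

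\begin{proof}[Proof of Theorem~\ref{thm:C}(i)]
By what we have just seen, the signed local conditions have rank one. At $v\nmid p$, the local cohomology of $\TT^\ac$ is torsion, because that of $T\otimes L$ vanishes by local--global compatibility \cite{Carayol}. Global duality and the Euler characteristic formula therefore give
\[
\operatorname{rank}H^1_\bullet(K,\TT^\ac)=1+\operatorname{rank}\fX^\ac_\bullet,\qquad
\operatorname{rank}H^1_{\bullet,\bullet}(K,\TT^\ac)=\operatorname{rank}\fX^\ac_{\bullet,\bullet}.
\]
The first rank is $1$ by Theorem~\ref{thm:partial}. The submodule $H^1_{\bullet,\bullet}(K,\TT^\ac)$ contains the non-torsion class $c^\bullet_\ac$, so the second rank is also $1$.
\end{proof}

For (ii), we use the perfectness, base change and duality of analytic Selmer complexes \cite{Pottharst,KPX}. Let $\mathbf D$ be the $(\varphi,\Gamma)$-module of $T\otimes L$ at $\q$. Let $\mathbf D_\lambda\subset\mathbf D$ be the saturated rank-one submodule attached to the eigenline on which the $v_\lambda$-coordinate vanishes. Then $\cL_{\lambda,\q}$ factors through the cohomology of $\mathbf D/\mathbf D_\lambda$. Pottharst's complex has the local conditions given by $\mathbf D_\lambda$ at $\p$ and $\p^c$, and unramified conditions elsewhere.

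Let $\gamma$ generate the kernel of $\Gamma\to\Gamma^\ac$, and put $\epsilon=\gamma-1$. Up to a non-zero constant, $\fL'_{\lambda,\lambda,\ac}$ is the reduction of $\fL_{\lambda,\lambda}/\epsilon$ modulo $\epsilon$. Up to a non-zero constant, the height pairing is by definition the Bockstein map for $\epsilon$ followed by global duality \cite{Nekovar,Benois}.

\begin{proof}[Proof of Theorem~\ref{thm:C}(ii)]
We may check the assertions after completing at each closed point $\eta$ of the disc. Let $B$ be the completed local ring of $\Lambda[1/p]$ at $\eta$. It is regular of dimension two, and $B_0=B/\epsilon$ is the completed local ring of $A$.

\emph{Step 1: the local maps.} If a rank-one $(\varphi,\Gamma)$-module has non-zero $H^0$ or $H^2$, then it is crystalline with Frobenius eigenvalue in $p^\ZZ$ \cite[\S6.2]{KPX}. Suppose this happened for the twist of $\mathbf D_\lambda$ or of $\mathbf D/\mathbf D_\lambda$ at $\eta$. Then the anticyclotomic character $\eta$ would be crystalline at both primes above $p$, hence algebraic of weight $0$. The eigenvalue would have complex absolute value $p^{-1/2}$, which is impossible. So over $B$, both modules have cohomology in degree one only, free of rank one. The local condition at $\q$ is thus the kernel of a surjection $s_\q:H^1(K_\q,\TT)\otimes B\to B$. Moreover $\cL_{\lambda,\q}=a_\q s_\q$, where $a_\q\in B$ is non-zero modulo $\epsilon$.

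\emph{Step 2: the signed classes as minors.} Consider the Selmer complex over $B$ with no condition at $p$ and unramified conditions elsewhere. By irreducibility and the Euler characteristic formula, it is represented by a matrix $N:B^{d+2}\to B^d$ in degrees $1$ and $2$. We fix chain maps that represent localization at $\p$ and at $\p^c$, so that linear forms on the local cohomology become row vectors. For a row $\mu$, write $(N;\mu)$ for $N$ with $\mu$ adjoined. Let $e(\mu)$ be its vector of signed maximal minors, so that
\[
\mu'(e(\mu))=\det(N;\mu;\mu')\qquad\text{for every row }\mu'.
\]

Let $\mu_\bullet$ be the local linear form $\Col_{\bullet,\p^c}$ divided by the greatest common divisor of its values. It is surjective at every prime of $B$ of height at most one. By Poitou--Tate duality, at such a prime both $\operatorname{coker}(N;\mu_\bullet)$ and $\fX_\bullet\otimes B$ are extensions of $\operatorname{coker}N$ by $B/\mu_\bullet(\ker N)$. Here we use that $H^1(K_v,\TT)$ is unramified for $v\nmid p$.

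Suppose that $c^\bullet\ne0$. Then $\fX_\bullet$ is torsion by Theorem~\ref{thm:partial}. So $e(\mu_\bullet)$ spans the kernel of $(N;\mu_\bullet)$ over $\operatorname{Frac}B$, and the greatest common divisor of its entries generates $\Char(\fX_\bullet)B$. The class $c^\bullet$ lies in this kernel, and it is divisible by $\Char(\fX_\bullet)$ by the same theorem. Hence $c^\bullet\in B\,e(\mu_\bullet)$, which is also true if $c^\bullet=0$. We may therefore write
\[
c^\bullet=h_\bullet\,e(\Col_{\bullet,\p^c}),
\]
where $h_\bullet\in\operatorname{Frac}B$ and the local form $h_\bullet\Col_{\bullet,\p^c}$ takes values in $B$.

Put $\Theta=\det(N;\Col_{\#,\p^c};\Col_{\flat,\p^c})$. Then $\Col_{\flat,\p^c}(c^\#)=h_\#\Theta$ and $\Col_{\#,\p^c}(c^\flat)=-h_\flat\Theta$. If $\Theta$ were zero, both $c^\#$ and $c^\flat$ would vanish at $\p^c$, contrary to the hypothesis on $c^\lambda_\ac$. So Theorem~\ref{thm:A}(iii) gives $h_\#=h_\flat=:h$.

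\emph{Step 3: the $p$-adic $L$-function as a determinant.} Applying the row $M_\lambda$ gives $c^\lambda=h\,e(\cL_{\lambda,\p^c})$, and $h\cL_{\lambda,\p^c}$ takes values in $B$. Since $s_{\p^c}$ is surjective, $h':=ha_{\p^c}$ lies in $B$. Therefore
\[
c^\lambda=h'e(s_{\p^c}),\qquad\fL_{\lambda,\lambda}=h'a_\p\det\Phi,\qquad\text{where }\Phi=(N;s_{\p^c};s_\p).
\]
By Step 1, the square matrix $\Phi$ represents Pottharst's complex over $B$. Since $c^\lambda_\ac\ne0$, both $h'$ and $e(s_{\p^c})$ are non-zero modulo $\epsilon$. Since $\fL^\ac_{\lambda,\lambda}=0$, we get $\det\Phi\equiv0\pmod\epsilon$. So $\Phi\bmod\epsilon$ has corank exactly one, and its cokernel $\fX^A_{\lambda,\lambda}\otimes B_0$ has rank one.

Choose bases in which $\Phi\equiv\operatorname{diag}(n_1,\dots,n_{d+1},0)\pmod\epsilon$, and write the last diagonal entry of $\Phi$ as $\epsilon b$. Then
\[
\det\Phi\equiv\epsilon\,b\,n_1\cdots n_{d+1}\pmod{\epsilon^2}.
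\]
The product $n_1\cdots n_{d+1}$ generates the Fitting ideal of the torsion submodule of $\fX^A_{\lambda,\lambda}\otimes B_0$. The Bockstein map from $H^1$ to $H^2$ modulo torsion is multiplication by $b$, between free $B_0$-modules of rank one. Duality identifies its target with the $B_0$-dual of the first cohomology of the dual Selmer complex. So $\mathscr R_pB_0=bB_0$. Since $h'a_\p\in B$, the containment follows.
\end{proof}

\end{document}
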